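\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Clo}{\operatorname{Clo}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\vb}[1]{\bm{#1}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}

\title{Finite generation of clones with few subpowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite algebras with few subpowers, and in particular which
finite Mal'cev algebras, have a finitely generated clone. The only obstruction
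is a nilpotent congruence with classes of prime power size that fails to be
supernilpotent, in some finite member of the generated variety.
\end{abstract}

\maketitle

\section{The result}

A clone on a finite set may be described by finitely many relations, or by
finitely many generators. We consider the clone $\Clo(\ab A)$ of term operations
of a finite algebra $\ab A$, of arbitrary type, that has \emph{few subpowers}.
By \cite{BIM}, this means that $\ab A$ has an $e$-edge term for some $e\ge2$, and
it implies that $\ab A$ generates a congruence modular variety. Algebras with a
Mal'cev term or a near unanimity term are the standard examples. The clone of such an
algebra is always determined by finitely many relations \cite{AMM}. It need
not be finitely generated, as is shown by the group $\Z_4$ expanded with all
operations $2x_1\cdots x_n$ (cf.\ \cite{Id}). We determine when it is.

This question underlies two problems on the clone $\Comp(\ab A)$ of congruence
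preserving functions. Aichinger, Lazi\'c and Mudrinski \cite{ALM} ask when
$\Comp(\ab A)$ is finitely generated, and give the answer for nilpotent groups.
Aichinger and Horv\'ath \cite{AH} show that an algebra of finite type with few
subpowers has infinitely many polynomially inequivalent congruence preserving
expansions precisely when some clone between $\Pol(\ab A)$ and $\Comp(\ab A)$ is
not finitely generated. They settle when this happens for coprime products of
nilpotent algebras of prime power order. To see that their clones are not
finitely generated, they use a theorem of Kearnes \cite{Ke}: in a congruence
modular variety of finite type, nilpotent algebras of prime power order are
supernilpotent. We prove that, once algebras are replaced by congruences, this
argument detects \emph{every} clone with few subpowers that is not finitely
generated.

A congruence $\alpha$ is \emph{$2$-nilpotent} if $[\alpha,[\alpha,\alpha]]=0$.
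It is \emph{$k$-supernilpotent} if the $(k+1)$-ary commutator
$[\alpha,\dots,\alpha]$ of \cite{Bu} is $0$, and \emph{supernilpotent} if this
holds for some $k\in\N$. We call $\alpha$ \emph{primary} if there is a prime $p$
such that the size of every $\alpha$-class is a power of $p$.

\begin{thm}\label{thm:main}
Let $\ab A$ be a finite algebra with few subpowers, and let $\V$ be the variety
it generates. Then the following are equivalent:
\begin{enumerate}
\item\label{it:1} $\Clo(\ab A)$ is finitely generated.
\item\label{it:2} Every nilpotent primary congruence of a finite algebra in $\V$
is supernilpotent.
\item\label{it:3} Every $2$-nilpotent primary congruence of a finite algebra in
$\V$ is supernilpotent.
\item\label{it:4} There is $k\in\N$ such that every $2$-nilpotent primary
congruence of a finite algebra in $\V$ is $k$-supernilpotent.
\end{enumerate}
\end{thm}

The implication \eqref{it:1}$\Rightarrow$\eqref{it:2} is the extension of
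Kearnes's theorem to congruences by Mayr and Szendrei \cite{MS}. The new part is
the converse, which comes with a bound on the arity of the generators.

\begin{thm}\label{thm:bound}
Let $\ab A$ be an algebra with $N\ge2$ elements and an $e$-edge term that
satisfies condition~\eqref{it:4} with the number $k$. Then $\Clo(\ab A)$ is
generated by its members of arity at most
\[
 m:=N^{\,e+4+(2N)^N(2k+2N+N^N)}.
\]
\end{thm}

\begin{cor}\label{cor:finite}
Let $A$ be a finite set, let $e\ge 2$, and let $\mathcal K$ be a set of clones on
$A$ that contain an $e$-edge operation. Then the algebras $(A,C)$ with
$C\in\mathcal K$ satisfy condition~\eqref{it:4} with a common $k$ if and only if
$\mathcal K$ is finite and all its members are finitely generated.
\end{cor}

Let us call a clone $C$ on a finite set $A$ \emph{obstructed} if some finite
algebra in the variety generated by $(A,C)$ has a nilpotent primary congruence
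that is not supernilpotent. For the two problems above, we obtain criteria
that do not assume $\ab A$ to be nilpotent.

\begin{cor}\label{cor:comp}
Let $\ab A$ be a finite algebra in a congruence modular variety. Then
$\Comp(\ab A)$ is finitely generated if and only if it is not obstructed. If
$\ab A$ is of finite type and has few subpowers, then it has infinitely many
polynomially inequivalent congruence preserving expansions if and only if some
clone between $\Pol(\ab A)$ and $\Comp(\ab A)$ is obstructed.
\end{cor}

We compare this with earlier results. Finite generation was known under
additional hypotheses, among them the presence of a near unanimity term
\cite{BP} and, for polynomial clones, supernilpotence together with a Mal'cev term
\cite{AMu} or the presence of a group operation of squarefree order \cite{Ma}. For
clonoids between modules of coprime order it was established for certain classes
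of modules in \cite{MW,FKR}. Kearnes and Szendrei \cite{KS} proved that only
finitely many clones with an $e$-edge operation on a given finite set generate
residually small varieties. In these varieties, $2$-nilpotent congruences are
abelian \cite{FM}, so their result is contained in the case $k=1$ of
Corollary~\ref{cor:finite}. We know of no earlier characterization of finite
generation, even for Mal'cev clones.

Our criterion is structural, and we do not claim that it gives an algorithm. It is
not enough to inspect the factors of $\ab A$. To see this, expand the group
$\Z_2\times\Z_3\times\Z_2\times\Z_2$, with elements $v=(x,y,u,z)$, by all
constants and the operations
\[
 g(v):=(0,[x\ne0],0,[y\ne0]),\qquad
 f_n(v_1,\dots,v_n):=(0,0,0,x_1\cdots x_nu_1),
\]
where $n\in\N$ and $[\,\cdot\,]$ is the truth value $0$ or $1$. An ideal either
lies in the abelian ideal $\{x=y=0\}$, or it contains the ideal $\{x=u=0\}$ and has an
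abelian quotient. It follows that all primary congruences of homomorphic images
are abelian. However, the pairs $(v,v')$ with $x=x'$ and $y=y'$ form a subalgebra
of the square, and $(v,v')\mapsto(x,u-u',z-z')$ maps it homomorphically onto a
nilpotent algebra of order $8$. The operations $f_n$ show that this algebra is not
supernilpotent.

Section~\ref{sec:layers} shows that operations of large arity can only be needed
in an abelian layer. Section~\ref{sec:defects} studies the resulting defect, and
removes its dependence on the layers one at a time. The results stated above are
proved in Section~\ref{sec:proofs}.

\section{Layers}\label{sec:layers}

In this section and the next, $\ab A$ is an algebra with $N\ge2$ elements and an
$e$-edge term, $\V$ is the variety it generates, $m\ge N^{e+4}$ is an integer, and
$D$ is the clone generated by the members of $\Clo(\ab A)$ of arity at most $m$.
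We call the members of $\Clo(\ab A)$ \emph{terms} and let them act on all algebras
in $\V$. On a tuple with at most $m$ distinct entries, a term can be evaluated by
means of a minor that lies in $D$. Hence a set of at most $m$ elements that is
closed under $D$ is closed under all terms. Applying this to fourth powers, we see
that an algebra in $\V$ with at most $N$ elements has the same congruences and
commutators as its reduct to $D$.

Maps and congruences are applied to tuples componentwise. The \emph{index} of a
congruence is the number of its classes. A function on tuples \emph{factors
through} a congruence if it has equal values at congruent tuples of its domain.

We use the following facts from commutator theory \cite{FM}. There is a
\emph{difference term} $d$, which satisfies $d(x,x,y)=y$ in $\V$. If $\alpha$ is
an abelian congruence of $\ab X\in\V$, then each $\alpha$-class of $X^n$ is an
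affine space over an abelian group of \emph{translations}, and
$d(\vb x,\vb y,\vb z)=\vb x-\vb y+\vb z$ on this class. Terms are affine on it:
\[
 f(\vb t+\vb c)=f(\vb t)+\partial f(\vb c),
\]
where the group homomorphism $\partial f$ depends only on the class of $\vb t$.
For a congruence $\kappa\le\alpha$, the $\kappa$-classes within this class are the orbits of a
subgroup, whose elements we call \emph{$\kappa$-translations}. Joins of
congruences correspond to sums of subgroups. If $\ab X$ is finite and $\alpha$ is
minimal, all translation groups are vector spaces over one prime field $\F_p$, and
$p$ is the \emph{characteristic} of $\alpha$.

Finally, let $\omega$ be the kernel of a homomorphism onto a subdirectly
irreducible algebra with nonabelian monolith. Then $\omega$ is \emph{meet prime}:
if $\eta\not\le\omega$ and $\eta'\not\le\omega$, then
$[\eta,\eta']\not\le\omega$, and so $\eta\meet\eta'\not\le\omega$.

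List the subdirectly irreducible quotients of subalgebras of $\ab A$ as
$\ab A_1,\dots,\ab A_\ell$, in order of nondecreasing size. Then $\ell\le(2N)^N$.
Let $\mu_i$ be the monolith of $\ab A_i$, and let $\V_i$ be the variety generated by
$\ab A_1,\dots,\ab A_i$. Thus $\V_0$ is trivial and $\V_\ell=\V$. For a finite
$\ab X\in\V$, let $\Gamma_i(\ab X)$ be the intersection of the kernels of all
homomorphisms from $\ab X$ to $\ab A_1,\dots,\ab A_i$, with $\Gamma_0(\ab X)=1_X$.
Every homomorphism $\ab X'\to\ab X$ maps $\Gamma_i(\ab X')$ into $\Gamma_i(\ab X)$.
The proper subalgebras and proper quotients of $\ab A_i$ are subdirect products of
earlier algebras in the list. Therefore a homomorphism $\ab X\to\ab A_i$ maps
$\Gamma_{i-1}(\ab X)$ into $\mu_i$, and it collapses $\Gamma_{i-1}(\ab X)$ unless it
is surjective.

\begin{lem}\label{lem:layer}
Let $\beta$ be a congruence of a finite algebra $\ab X\in\V$, let $i\ge1$, and put
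$\theta:=\Gamma_i(\ab X)\meet\beta$ and $\alpha:=\Gamma_{i-1}(\ab X)\meet\beta$.
Then $\alpha$ is the join of $\theta$ and the covers $\gamma\le\alpha$ of
$\theta$. For each such $\gamma$ there is a surjective homomorphism
$h\colon\ab X\to\ab A_i$ with $\gamma\meet\ker h=\theta$. If $\mu_i$ is abelian of
characteristic $q$, then $\alpha/\theta$ is abelian and its classes are affine
spaces over $\F_q$.
\end{lem}
\begin{proof}
The congruence $\theta$ is the meet of $\alpha$ with the kernels of all
$h\colon\ab X\to\ab A_i$. If $\alpha\not\le\ker h$, then $h$ is surjective and
$\alpha\join\ker h=h^{-1}(\mu_i)$ covers $\ker h$. By modularity, $\alpha$ covers
$\alpha\meet\ker h$. So the modular lattice of congruences between $\theta$ and
$\alpha$ is complemented, and the first two assertions follow. If $\mu_i$ is
abelian, all these $h$ collapse $[\alpha,\alpha]$, and they embed each class of
$\alpha/\theta$ affinely into a product of $\mu_i$-classes.
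\end{proof}

We say that \emph{$D$ is full on $\V_j$} if every term is equivalent over $\V_j$
to a member of $D$. Equivalently, every finitely generated free algebra of $\V_j$
is generated from its free generators by $D$ alone.

The next proof uses the parallelogram argument of Kearnes and Szendrei. By
\cite[Theorem~3.5]{KS}, there is a term $P$ of arity $e+3$ satisfying
\[
 P(x,x,y,\;z,y,\dots,y)=y,\qquad P(y,x,x,\;y,\dots,y,z,y,\dots,y)=y,
\]
where in the second identity $z$ may occupy any of the last $e-1$ places. Note that
$P$ and $d$ lie in $D$.

\begin{lem}\label{lem:nonabelian}
If $D$ is full on $\V_{j-1}$ and $\mu_j$ is nonabelian, then $D$ is full on $\V_j$.
\end{lem}
\begin{proof}
Let $\ab F$ be a finitely generated free algebra of $\V_j$, and let $R$ be the
closure of its free generators under $D$. Suppose that $f\in F\setminus R$. The
homomorphisms from $\ab F$ to $\ab A_1,\dots,\ab A_j$ separate points. So there is a
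minimal set $J$ of such homomorphisms on which no element of $R$ agrees with $f$.
Since $m\ge N^e$, the sets $R$ and $F$ have the same image in any product of at most
$e$ of the targets, and so $|J|>e$. For $h\in J$, choose $r_h\in R$ that agrees with
$f$ on $J\setminus\{h\}$. We view elements of $F$ as tuples indexed by $J$. Let $R'$
be maximal among the $D$-closed subsets of the product of the targets that contain
the image of $R$ and omit $f$.

Fix $h\in J$, and write tuples as $(b,\vb c)$, where $b$ is the entry at $h$. Write
$f=(b_0,\vb c_0)$. We claim that
\begin{equation}\label{eq:rect}
 (b,\vb c),\ (b',\vb c),\ (b,\vb c')\in R'\quad\Longrightarrow\quad(b',\vb c')\in R'.
\end{equation}
Otherwise, by maximality, an operation of $D$ with all arguments but one fixed in
$R'$ maps $(b',\vb c')$ to $f$. It maps $(b,\vb c')$, $(b,\vb c)$, $(b',\vb c)$ to
elements of $R'$ of the form $(b_1,\vb c_0)$, $(b_1,\vb c_1)$, $(b_0,\vb c_1)$.
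For distinct $h_2,\dots,h_e\in J\setminus\{h\}$ we get
\[
 f=P\big((b_1,\vb c_0),(b_1,\vb c_1),(b_0,\vb c_1),r_h,r_{h_2},\dots,r_{h_e}\big)\in R',
\]
a contradiction.

Now assume that $h$ maps onto $\ab A_j$. Then $h|_R$ is a homomorphism from $(R,D)$
onto $(A_j,D)$, so its kernel is meet prime. For $g\in J\setminus\{h\}$, take
$g'\in J\setminus\{g,h\}$. The elements $r_h$ and $r_{g'}$ agree at $g$ but not at
$h$, so $\ker g|_R\not\le\ker h|_R$. Hence
$\bigwedge_{g\ne h}\ker g|_R\not\le\ker h|_R$. The transitive closure of the image
of this meet under $h$ is a nonzero congruence, and so it contains $\mu_j$. By
\eqref{eq:rect}, $R'$ is closed under changing the entry at $h$ within its
$\mu_j$-class.

As $D$ is full on $\V_{j-1}$, some $w\in R$ is congruent to $f$ modulo
$\Gamma_{j-1}(\ab F)$. It differs from $f$ only at surjections onto $\ab A_j$, and
there only within $\mu_j$-classes. Thus $f\in R'$, a contradiction.
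\end{proof}

\section{Defects}\label{sec:defects}

We now fix $j$ such that $\mu:=\mu_j$ is abelian, say of characteristic $p$, and we
put $\ab B:=\ab A_j$. Let $\ab X\in\V$ be finite, let $a\colon\ab X\to\ab B$ be a
homomorphism, and let $\varphi\colon X\to B$ be a map with
$\varphi(x)\equiv a(x)\pmod\mu$ for all $x$. For an $n$-ary term $f$ and
$\vb t\in X^n$, put
\[
 \delta(f,\vb t):=\varphi(f(\vb t))-f(\varphi(\vb t)).
\]
This is a translation of the $\mu$-class of $f(a(\vb t))$. The \emph{defect} is the
function $\Phi(\vb t):=(\delta(f,\vb t))_f$, defined on tuples $\vb t$ of every
length $n$, where $f$ runs through the finitely many $n$-ary terms. On a class of
$\ker a$ in $X^n$, the values of $\Phi$ lie in one vector space over $\F_p$.

\begin{de}
We call $(\ab X,a,\varphi)$ a \emph{twist} if the following hold.
\begin{itemize}
\item[(T1)] $\delta(f,\vb t)=0$ whenever $f\in D$, but $\Phi\ne0$.
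\item[(T2)] On each class of $\ker a$ in each $X^n$, the function $\Phi$ is a finite sum of
functions each of which factors through some congruence of $\ab X$ of index at most
$N$.
\end{itemize}
The twist has \emph{level} $(i,b)$ if there is a congruence $\beta\le\ker a$ of
index at most $b$ such that $\Phi$ factors through $\Gamma_i(\ab X)\meet\beta$.
\end{de}

The first part of (T1) implies
\begin{equation}\label{eq:few}
 \Phi(\vb t)=0\quad\text{whenever $\vb t$ has at most $m$ distinct entries.}
\end{equation}
Hence there is no twist of level $(0,m)$. We will produce one if $D$ is full on
$\V_{j-1}$ but not on $\V_j$, condition~\eqref{it:4} holds, and $m$ is large.

\begin{lem}\label{lem:exists}
If $D$ is full on $\V_{j-1}$ but not on $\V_j$, then there is a twist of level
$(j,N)$.
\end{lem}
\begin{proof}
Choose a finitely generated free algebra $\ab F$ of $\V_j$ in which the closure $R$
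of the free generators under $D$ is proper. Put $\Gamma:=\Gamma_{j-1}(\ab F)$. The
set $R$ meets every $\Gamma$-class. Intersecting $\Gamma$ successively with the
kernels of all homomorphisms $\ab F\to\ab B$, we reach $0_F$. So there are a
congruence $\sigma\le\Gamma$ and a homomorphism $a\colon\ab F\to\ab B$ such that $R$
meets all classes of $\sigma$, but not all classes of $\sigma\meet\ker a$. Then $a$
is surjective, and so is $a|_R$.

The relation $T:=\{(a(r),a(r'))\mid r,r'\in R,\ (r,r')\in\sigma\}$ is reflexive,
closed under $D$, and contained in $\mu$. Since $d$ is a Mal'cev operation on
$\mu$-classes, $T$ is a congruence. Suppose that $T=\mu$. Given $x\in F$, choose
$w\in R$ in its $\sigma$-class, and $\sigma$-related $r,r'\in R$ with $a(r)=a(x)$
and $a(r')=a(w)$. Then $d(r,r',w)\in R$ is congruent to $x$ modulo
$\sigma\meet\ker a$, contrary to our choice. Hence $T=0_B$.

We may therefore define $\varphi(x):=a(w)$ for any $w\in R$ in the $\sigma$-class of
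$x$. The map $\varphi$ preserves $D$ and is congruent to $a$ modulo $\mu$. It agrees
with $a$ on the free generators, but $\varphi\ne a$ because $\sigma\not\le\ker a$.
So $\varphi$ is not a homomorphism, and (T1) holds.

For (T2), fix a class $\mathcal B$ of $\ker a$ in $F^n$, and call a function on
$\mathcal B$ \emph{small} if it is a sum as in (T2). Let $f$ be an $n$-ary term, and
choose $w\in D$ equivalent to $f$ over $\V_{j-1}$. Then $\delta(f,\cdot)=G-H$, where
\[
 G(\vb t):=\varphi(f(\vb t))-\varphi(w(\vb t)),\qquad
 H(\vb t):=f(\varphi(\vb t))-w(\varphi(\vb t)).
\]
Fix $\vb o\in\mathcal B$ with at most $N$ distinct entries, and put
$x_0:=w(\vb o)$. For $\vb t\in\mathcal B$, the element
$y(\vb t):=d(f(\vb t),w(\vb t),x_0)$ lies in the $\Gamma$-class of $x_0$, and
$G(\vb t)=\varphi(y(\vb t))-\varphi(x_0)$. The homomorphisms
$h\colon\ab F\to\ab B$ embed this class affinely into a product of $\mu$-classes.
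Since $\varphi$ preserves $d$, it is affine on the class, and so it extends to an
affine map on the product. Thus $G(\vb t)$ is a sum of functions of the single
values $h(y(\vb t))$, and $h(y(\vb t))$ depends only on $h(\vb t)$. Hence $G$ is
small.

Let $\vb t^{(\nu)}$ arise from $\vb o$ by replacing its $\nu$-th entry with
$t_\nu$. By \eqref{eq:few}, $H(\vb t^{(\nu)})=G(\vb t^{(\nu)})$, which is a small
function of $\vb t$. As $H(\vb t)$ is affine in $\varphi(\vb t)$, we have
$H(\vb t)=\sum_\nu H(\vb t^{(\nu)})-(n-1)H(\vb o)$. So $H$ is small, and (T2)
follows. Since $\Gamma_j(\ab F)=0_F$, the congruence $\beta:=\ker a$ witnesses the
level.
\end{proof}

\begin{lem}\label{lem:comb}
Let $(\ab X,a,\varphi)$ be a twist, and let $\ab X'$ be a subalgebra of $\ab X^r$
on which $a\pi_1=\dots=a\pi_r=:a'$, where the $\pi_l$ are the projections. Let
$\lambda_1,\dots,\lambda_r\in\F_p$. If $\Phi':=\sum_l\lambda_l\,\Phi\circ\pi_l$ is
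nonzero, then it is the defect of a twist $(\ab X',a',\varphi')$.
\end{lem}
\begin{proof}
Put $\varphi'(x):=a'(x)+\sum_l\lambda_l\big(\varphi(\pi_l(x))-a'(x)\big)$. Terms are
affine on $\mu$-classes and $a'$ is a homomorphism, so the defect is $\Phi'$. This
gives (T1). For (T2), take the preimages of the congruences of $\ab X$ under the
projections.
\end{proof}

A function from an affine space to a vector space has \emph{degree at most $r$} if
it is annihilated by every product of $r+1$ difference operators
$\Psi\mapsto\Psi(\,\cdot+\vb c)-\Psi$. The next lemma is the only place in the proof
of Theorem~\ref{thm:bound} where condition~\eqref{it:4} is used.

\begin{lem}\label{lem:degree}
Assume condition~\eqref{it:4} with the number $k$. Let $(\ab X,a,\varphi)$ be a
twist, and let $\theta\le\alpha\le\ker a$ be congruences such that $\Phi$ factors
through $\theta$, and $\alpha/\theta$ is abelian with classes that are affine spaces
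over $\F_p$. Then $\Phi$ has degree at most $k$ on every class of $\alpha/\theta$ in
every power of $\ab Q:=\ab X/\theta$.
\end{lem}
\begin{proof}
We regard $a$ and $\delta$ as defined on $\ab Q$ and its powers. Let $E$ be the set of
pairs $(x,u)$, where $x\in Q$ and $u$ is a translation of the $\mu$-class of $a(x)$.
Let terms act on $E$ by
\begin{equation}\label{eq:E}
 f\big((x_1,u_1),\dots,(x_n,u_n)\big):=\big(f(\vb x),\ \partial f(\vb u)-\delta(f,\vb x)\big),
\end{equation}
where $\partial f$ is taken at $a(\vb x)$. The pairs $(x,b)\in X\times B$ with
$b\equiv a(x)\pmod\mu$ form a subalgebra of $\ab X\times\ab B$, and
$(x,b)\mapsto(x/\theta,\,b-\varphi(x))$ is a homomorphism from it onto $\ab E$. So
$\ab E$ is a finite algebra in $\V$.

Let $\nu$ be the kernel of the projection $\ab E\to\ab Q$, and let $\rho$ be the
preimage of $\alpha/\theta$. The sizes of the $\rho$-classes are powers of $p$, and
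$[\rho,\rho]\le\nu$. The linear part $\partial f$ in \eqref{eq:E} is constant on
$\rho$-classes, since $\alpha\le\ker a$. Hence $[\rho,\nu]=0$. By
\eqref{it:4}, $\rho$ is $k$-supernilpotent. As $d$ has no defect, each $\rho$-class
is an affine space under $d$, with componentwise operations.

Let $f$ be an $n$-ary term, let $\vb t\in Q^n$, and let $\vb c_0,\dots,\vb c_k$ be
translations of its class. Put $\vb y:=(\vb t,\vb0)$ and
$\vb y_l:=(\vb t+\vb c_l,\vb0)$ in $E^n$. Affine combinations with integer
coefficients are composites of $d$. So there is a polynomial $g$ of $\ab E$ such
that, for $\vb z_0,\dots,\vb z_k$ in the $\rho$-class of $\vb y$,
\[
 g(\vb z_0,\dots,\vb z_k)=f(\vb y)+\sum_{S\subseteq\{0,\dots,k\}}(-1)^{|S|}
 f\Big(\vb y+\sum_{l\in S}(\vb z_l-\vb y)\Big).
\]
Its value is $f(\vb y)$ whenever some $\vb z_l$ equals $\vb y$. The term condition
that defines $k$-supernilpotence now gives $g(\vb y_0,\dots,\vb y_k)=f(\vb y)$. The
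second component of this equation says that
$\sum_S(-1)^{|S|}\delta\big(f,\vb t+\sum_{l\in S}\vb c_l\big)=0$.
\end{proof}

\begin{lem}\label{lem:descent}
Assume condition~\eqref{it:4} with the number $k$, and put $K:=N^{2k+2N+N^N}$. If
there is a twist of level $(i,b)$ with $i\ge1$, then there is a twist of level
$(i-1,bK)$.
\end{lem}
\begin{proof}
Let $(\ab X,a,\varphi)$ and $\beta$ witness the level, and define $\theta$ and
$\alpha$ as in Lemma~\ref{lem:layer}. Thus $\Phi$ factors through $\theta$. If it
factors through $\alpha$, the twist has level $(i-1,b)$.

Otherwise we can form a \emph{derivative} as follows. By Lemma~\ref{lem:layer},
there are a cover $\gamma\le\alpha$ of $\theta$ through which $\Phi$ does not factor,
and a surjection $h\colon\ab X\to\ab A_i$ whose kernel $\omega$ satisfies
$\gamma\meet\omega=\theta$. If $\mu_i$ is abelian, let $\zeta:=\gamma$. If not, let
$\zeta$ be the least congruence of $\ab X$ that is not below $\omega$; it exists
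because $\omega$ is meet prime. In both cases $\theta\join\zeta=\gamma$, so $\Phi$
does not factor through $\zeta$. Let $\ab X'$ be $\zeta$, viewed as a subalgebra of
$\ab X^2$. Lemma~\ref{lem:comb} gives a twist on $\ab X'$ with defect
\[
 \Phi':=\Phi\circ\pi_1-\Phi\circ\pi_2 .
\]
Put $\beta':=\pi_1^{-1}(\beta\meet\omega)\meet\pi_2^{-1}(\beta\meet\omega)$. Since
$\zeta\le\beta$, its index is at most $bN^2$. Define $\theta'$ and $\alpha'$ from
$\beta'$ as in Lemma~\ref{lem:layer}. Both projections map $\theta'$ into $\theta$
and $\alpha'$ into $\alpha$. In particular, $\beta'$ witnesses that the derivative has
level $(i,bN^2)$.

\smallskip
\emph{Case 1: $\mu_i$ is abelian of characteristic $p$.}
By Lemma~\ref{lem:degree}, $\Phi$ has degree at most $k$ on the classes of
$\alpha/\theta$. We show that taking a derivative lowers such a bound by one. The
projections induce affine maps $\bar\pi_1,\bar\pi_2$ from each class of
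$\alpha'/\theta'$ to one class of $\alpha/\theta$. The difference
$\bar\pi_2-\bar\pi_1$ takes its values among the $\gamma/\theta$-translations. The
linear part of $h$ is injective on these, since $\gamma\meet\omega=\theta$, and
$h\pi_1$ and $h\pi_2$ are constant on $\alpha'$-classes. Hence
$\bar\pi_2-\bar\pi_1$ is a constant $\vb c$ on each class, and there
$\Phi'=\big(\Phi-\Phi(\,\cdot+\vb c)\big)\circ\bar\pi_1$. This lowers the degree.

Degree at most $0$ means that the defect factors through $\alpha$. So after at most
$k$ derivatives we reach a twist of level $(i-1,bN^{2k})$.

\smallskip
\emph{Case 2: $\mu_i$ is nonabelian.}
Let $\Omega$ be the set of those kernels of surjections $\ab X\to\ab A_i$ that do not
contain $\beta$. The \emph{width} of a congruence is the number of members of
$\Omega$ above it. The members of $\Omega$ are meet prime and pairwise incomparable,
so their successive meets decrease strictly. Hence a congruence of index at most $N$
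has width less than $N$.

Suppose that the congruences in (T2) can be chosen of width at most $r$, and consider
a derivative. Note that $\omega\in\Omega$. A summand of $\Phi$ that factors through
$\eta\not\le\omega$ cancels in $\Phi'$, since then $\zeta\le\eta$. As $\Phi'\ne0$,
this forces $r\ge1$. A summand that factors through $\eta\le\omega$ contributes two
summands, which factor through $\pi_1^{-1}(\eta)$ and $\pi_2^{-1}(\eta)$. The
projections are surjective. So a kernel of a surjection $\ab X'\to\ab A_i$ that lies
above $\pi_l^{-1}(\eta)$ has the form $\pi_l^{-1}(\omega_1)$, where
$\omega_1\ge\eta$ is the kernel of a surjection $\ab X\to\ab A_i$. It contains
$\beta'$ unless $\omega_1\in\Omega\setminus\{\omega\}$. Thus, with respect to
$\beta'$, the defect $\Phi'$ satisfies (T2) with congruences of width at most $r-1$.

Consequently fewer than $N$ successive derivatives can be formed, and we reach a
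twist of level $(i-1,bN^{2N})$.

\smallskip
\emph{Case 3: $\mu_i$ is abelian of characteristic $q\ne p$.}
Here we use characters instead of derivatives. Regard $\Phi$ as a function on the
powers of $\ab Q:=\ab X/\theta$, and extend scalars to a field $\mathbb K\supseteq\F_p$
that contains a primitive $q$-th root of unity. On a class $\mathcal A$ of
$\alpha/\theta$ in $Q^n$, with translation group $G$, we have
\[
 \Phi=\sum_\psi\Phi_\psi,\qquad\Phi_\psi(\vb t+\vb c)=\psi(\vb c)\,\Phi_\psi(\vb t),
\]
where $\psi$ runs through the characters of $G$. Let $\kappa(\psi)$ be the largest
congruence $\kappa\le\alpha/\theta$ such that $\psi$ is trivial on the
$\kappa$-translations. We first prove:
\begin{equation}\label{eq:rank}
 \begin{gathered}
 \text{if $\Phi_\psi\ne0$, then $(\alpha\meet\eta)/\theta\le\kappa(\psi)$}\\
 \text{for some congruence $\eta\ge\theta$ of index at most $N$.}
 \end{gathered}
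\end{equation}
Let $\tilde{\mathcal A}$ be the preimage of $\mathcal A$ in $X^n$. By (T2), on
$\tilde{\mathcal A}$ the defect is a sum of functions that factor through congruences
$\eta_1,\dots,\eta_r$ of index at most $N$. Suppose that none of the congruences
$\theta\join\eta_l$ serves as $\eta$. By modularity,
$\alpha\meet(\theta\join\eta_l)=\theta\join(\alpha\meet\eta_l)$. So there are
$\eta_l$-related $\vb u_l,\vb v_l\in\tilde{\mathcal A}$ whose images in $\mathcal A$
have a difference $\vb c_l$ with $\psi(\vb c_l)\ne1$. The map
$\tau_l(\vb x):=d(\vb u_l,\vb v_l,\vb x)$ sends $\tilde{\mathcal A}$ into itself and
induces the translation by $\vb c_l$ on $\mathcal A$. It preserves all congruences,
and it is the identity modulo $\eta_l$. Hence the operator
$\Psi\mapsto\Psi\circ\tau_l-\Psi$ annihilates functions that factor through
$\eta_l$, and it preserves the property of factoring through any given congruence.
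The product of these $r$ operators therefore annihilates $\Phi$. But it multiplies
$\Phi_\psi$ by $\prod_l(\psi(\vb c_l)-1)\ne0$. This contradiction proves
\eqref{eq:rank}.

Among all $n$, $\mathcal A$ and $\psi$ with $\Phi_\psi\ne0$, make a choice for which
$\kappa:=\kappa(\psi)$ is minimal, and take $\eta$ from \eqref{eq:rank}. By modularity,
the interval from $\kappa$ to $\alpha/\theta$ has length less than $N$. Write
$\psi=\psi_1\cdots\psi_n$ according to the coordinates of $G$. Then
$\kappa=\bigwedge_\nu\kappa(\psi_\nu)$, so there is a set $I$ of fewer than $N$
coordinates with $\kappa=\bigwedge_{\nu\in I}\kappa(\psi_\nu)$, the empty meet being
$\alpha/\theta$. Let $G_I\le G$ consist of the translations supported on $I$. As
$\Phi_\psi\ne0$, there is $\vb t\in\mathcal A$ with
$\sum_{\vb c\in G_I}\psi(\vb c)^{-1}\Phi(\vb t+\vb c)\ne0$.

The families $(s(\vb t+\vb c))_{\vb c\in G_I}$, where $s$ is an $n$-ary term, form a
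subalgebra of $\ab Q^{G_I}$. Let $\ab X'$ be its preimage in $\ab X^{G_I}$. All entries
of an element of $X'$ lie in one $\alpha$-class. Define
$\Psi:=\sum_{\vb c\in G_I}\psi(\vb c)^{-1}\Phi\circ\pi_{\vb c}$ on the powers of $X'$.
Then $\Psi\ne0$. At a tuple that lies over the tuple $\vb s$ of terms, the value of
$\Psi$ is
\begin{equation}\label{eq:Psi}
 \sum_{\vb c\in G_I}\psi(\vb c)^{-1}\Phi\big(\vb s(\vb t)+\partial\vb s(\vb c)\big)
 =|G_I|\sum_\chi\Phi_\chi(\vb s(\vb t)),
\end{equation}
where $\chi$ runs through the characters with $\chi\circ\partial\vb s=\psi$ on $G_I$.
For every congruence $\kappa'\le\alpha/\theta$, the map $\partial\vb s$ sends
$\kappa'$-translations to $\kappa'$-translations. So each such $\chi$ satisfies
$\kappa(\chi)\le\kappa(\psi_\nu)$ for all $\nu\in I$, that is, $\kappa(\chi)\le\kappa$.
By minimality, $\kappa(\chi)=\kappa$ whenever $\Phi_\chi\ne0$. Hence
\eqref{eq:Psi} does not change if $\Phi$ is replaced by its average over
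$\kappa$-classes. It follows that the value of $\Psi$ depends only on the images of
the entries in $\ab Q/\kappa$.

Put $\beta':=\pi_{\vb0}^{-1}(\beta)\meet\bigwedge_{\vb c\in G_I}\pi_{\vb c}^{-1}(\eta)$.
The tuples $\vb t+\vb c$ with $\vb c\in G_I$ take at most $N^N$ values modulo $\eta$.
So the index of $\beta'$ is at most $bN^{N^N}$. If two elements of $X'$ are congruent
modulo $\Gamma_{i-1}(\ab X')\meet\beta'$, then their entries at $\vb0$ are
$\alpha$-related, and so all corresponding entries are congruent modulo
$\alpha\meet\eta$. By \eqref{eq:rank}, $\Psi$ factors through
$\Gamma_{i-1}(\ab X')\meet\beta'$.

Finally, choose an $\F_p$-linear map $\lambda\colon\mathbb K\to\F_p$ such that
$\Phi':=\sum_{\vb c}\lambda(\psi(\vb c)^{-1})\,\Phi\circ\pi_{\vb c}$ is nonzero. This
function arises from $\Psi$ by applying $\lambda$ to the scalars, so it factors
through the same congruence. By Lemma~\ref{lem:comb}, it is the defect of a twist of
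level $(i-1,bN^{N^N})$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Define $D$ with the given $m$, and let $K$ be as in Lemma~\ref{lem:descent}. Then
$m\ge N^{e+4}$ and $m\ge NK^\ell$. The clone $D$ is full on the trivial variety
$\V_0$. Suppose that it is full on $\V_{j-1}$ but not on $\V_j$. By
Lemma~\ref{lem:nonabelian}, $\mu_j$ is abelian. Lemma~\ref{lem:exists} gives a twist
of level $(j,N)$, and $j$ applications of Lemma~\ref{lem:descent} give a twist of
level $(0,m)$. Its defect factors through a congruence of index at most $m$. Modulo
this congruence, every tuple is congruent to one with at most $m$ distinct entries.
So the defect vanishes by \eqref{eq:few}, contrary to (T1). Hence $D$ is full on
$\V_\ell=\V$, which means that $D=\Clo(\ab A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $|A|\ge2$.

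\eqref{it:1}$\Rightarrow$\eqref{it:2}: The variety $\V$ is term equivalent to one of
finite type. By \cite{MS}, in a finite algebra of finite type in a congruence modular
variety, every nilpotent primary congruence is supernilpotent.

\eqref{it:2}$\Rightarrow$\eqref{it:3} is immediate.

\eqref{it:3}$\Rightarrow$\eqref{it:4}: A \emph{clonoid} from a set $X$ to an algebra
$\ab Y$ is a set of finitary functions from $X$ to $Y$ that is closed under minors and
under the pointwise operations of $\ab Y$. Aichinger and Mayr \cite{AM} proved that
if $X$ and $\ab Y$ are finite and $\ab Y$ has an edge term, then these clonoids
satisfy the descending chain condition.

Let $\mathcal P$ be the class of pairs $(\ab E,\rho)$, where $\ab E\in\V$ is finite
and $\rho$ is a $2$-nilpotent primary congruence of $\ab E$. Let $T(\ab E,\rho)$
consist of the pairs $(f,g)$ of $2n$-ary terms, $n\in\N$, such that
$f(\vb x,\vb x')=g(\vb x,\vb x')$ for all $\rho$-related $\vb x,\vb x'\in E^n$.
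Reading $(f,g)$ as a function $(A^2)^n\to A^2$, we see that $T(\ab E,\rho)$ is a
clonoid from $A^2$ to $\ab A^2$. By the chain condition, the intersection of all
these clonoids is the intersection of finitely many, say of those given by
$(\ab E_1,\rho_1),\dots,(\ab E_r,\rho_r)$. By \eqref{it:3}, there is $k$ such that all
$\rho_l$ are $k$-supernilpotent.

Now let $(\ab E,\rho)\in\mathcal P$. Let $\ab F$ be free in $\V$ on generators
$x_\nu,x'_\nu$ for $\nu\in\rho$, and let $\alpha$ be the congruence generated by the
pairs $(x_\nu,x'_\nu)$. Sending $(x_\nu,x_\nu')$ to $\nu$ defines a surjection
$\pi\colon\ab F\to\ab E$ that maps $\alpha$ onto $\rho$. Let $\sigma$ be the
$(k+1)$-ary commutator $[\alpha,\dots,\alpha]$. Every homomorphism
$\ab F\to\ab E_l$ that maps $\alpha$ into $\rho_l$ collapses $\sigma$. So $\sigma$ is
contained in every $T(\ab E_l,\rho_l)$, and hence in $T(\ab E,\rho)$. Thus
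$\sigma\le\ker\pi$. In congruence modular varieties, higher commutators are preserved
by surjective homomorphisms \cite{Mo}. Therefore $\rho$ is $k$-supernilpotent.

\eqref{it:4}$\Rightarrow$\eqref{it:1} follows from Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If there is a common $k$, then by Theorem~\ref{thm:bound} all members of
$\mathcal K$ are generated by operations of one bounded arity. There are only finitely
many such clones. Conversely, Theorem~\ref{thm:main} provides a number $k$ for each of
finitely many finitely generated clones, and we take the largest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
The algebra $(A,\Comp(\ab A))$ generates a congruence modular variety, and its clone
is determined by finitely many relations. By Barto's theorem \cite{Ba}, every finite
algebra with these two properties has few subpowers. So Theorem~\ref{thm:main} gives
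the first assertion. Under the hypotheses of the second, \cite[Theorem~1]{AH} states
that there are infinitely many such expansions if and only if some clone between
$\Pol(\ab A)$ and $\Comp(\ab A)$ is not finitely generated. Each of these clones
contains an edge operation, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\begin{thebibliography}{BIM{$^+$}10}

\bibitem[AH19]{AH}
E.~Aichinger and G.~Horv\'ath, \emph{Congruence preserving expansions of nilpotent
algebras}, arXiv:1903.07148, 2019.

\bibitem[ALM16]{ALM}
E.~Aichinger, M.~Lazi\'c, and N.~Mudrinski, \emph{Finite generation of congruence
preserving functions}, Monatsh. Math. 181 (2016), 35--62.

\bibitem[AM10]{AMu}
E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators in
Mal'cev algebras}, Algebra Universalis 63 (2010), 367--403.

\bibitem[AM16]{AM}
E.~Aichinger and P.~Mayr, \emph{Finitely generated equational classes}, J. Pure Appl.
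Algebra 220 (2016), 2816--2827.

\bibitem[AMM14]{AMM}
E.~Aichinger, P.~Mayr, and R.~McKenzie, \emph{On the number of finite algebraic
structures}, J. Eur. Math. Soc. 16 (2014), 1673--1686.

\bibitem[Bar18]{Ba}
L.~Barto, \emph{Finitely related algebras in congruence modular varieties have few
subpowers}, J. Eur. Math. Soc. 20 (2018), 1439--1471.

\bibitem[BIM{$^+$}10]{BIM}
J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard,
\emph{Varieties with few subalgebras of powers}, Trans. Amer. Math. Soc. 362 (2010),
1445--1473.

\bibitem[BP75]{BP}
K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation and the Chinese remainder
theorem for algebraic systems}, Math. Z. 143 (1975), 165--174.

\bibitem[Bul01]{Bu}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General
Algebra 13, Heyn, Klagenfurt, 2001, 41--54.

\bibitem[FKR26]{FKR}
S.~Fioravanti, M.~Kompatscher, and B.~Rossi, \emph{Clonoids over vector spaces},
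arXiv:2602.04034, 2026.

\bibitem[FM87]{FM}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties},
London Math. Soc. Lecture Note Series 125, Cambridge University Press, 1987.

\bibitem[Idz99]{Id}
P.~M. Idziak, \emph{Clones containing Mal'tsev operations}, Internat. J. Algebra
Comput. 9 (1999), 213--226.

\bibitem[Kea99]{Ke}
K.~A. Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra
Universalis 42 (1999), 165--181.

\bibitem[KS12]{KS}
K.~A. Kearnes and \'A.~Szendrei, \emph{Clones of algebras with parallelogram terms},
Internat. J. Algebra Comput. 22 (2012), 1250005.

\bibitem[May08]{Ma}
P.~Mayr, \emph{Polynomial clones on squarefree groups}, Internat. J. Algebra Comput.
18 (2008), 759--777.

\bibitem[Moo18]{Mo}
A.~Moorhead, \emph{Higher commutator theory for congruence modular varieties},
J. Algebra 513 (2018), 133--158.

\bibitem[MS21]{MS}
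P.~Mayr and \'A.~Szendrei, \emph{Algebras from congruences}, Algebra Universalis 82
(2021), Paper No.~55.

\bibitem[MW24]{MW}
P.~Mayr and P.~Wynne, \emph{Clonoids between modules}, Internat. J. Algebra Comput.
34 (2024), 543--570.

\end{thebibliography}

\end{document}
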